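\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\UW}{UW}

\title{Lipschitz Maps from 2-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth showed that the best Lipschitz constant of a degree 1 map from a
Riemannian 2-sphere to the unit sphere is comparable to $1/D$, where
$D$ is the largest diameter of a component of a distance sphere about
a fixed point. We give a short elementary proof, which needs neither
Morse functions nor Gromov's theorem on maps of small width. It
improves both constants: the best Lipschitz constant lies between
$\pi/D$ and $10\pi/(3D)$, and the first bound is sharp.
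\end{abstract}

\maketitle

This paper concerns how much a map of degree 1 from a Riemannian
2-sphere $M$ to the unit sphere $S^2\subset\mathbb{R}^3$ has to
stretch distances. Write $L$ for the infimum of the Lipschitz
constants of such maps. Guth \cite{Gu} discovered that a single
distance function determines $L$ up to a bounded factor.

Fix any point $p\in M$. Among all connected components of all level
sets of $\dist(p,\cdot)$, let $D$ be the greatest diameter that
occurs.

\begin{theorem}\label{main}
For every Riemannian 2-sphere $M$ and every $p\in M$,
\[
\frac{\pi}{D}\;\le\; L\;\le\;\frac{10\pi}{3D}.
\]
\end{theorem}

Guth's bounds are $\pi/(2D)\le L\le(2+\sqrt2)\pi/D$
\cite[Theorem 1.1]{Gu}, which he rounds to $1/D<L<12/D$
\cite[Theorem 0.1]{Gu}. Theorem \ref{main} implies both statements,
since $10/3<2+\sqrt2$. The lower bound is attained by the unit
sphere, where $D=\pi$ and the identity is $1$-Lipschitz.

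In section 1 we prove the upper bound. We keep Guth's idea of mapping
$M$ to the plane by two distance functions and wrapping a planar disk
onto the two hemispheres. What changes is the topology. Guth cuts $M$
into two disks along an embedded circle and computes a winding number.
One side of his circle runs in a component of a level set. As that
component may fail to be path connected, he must then approximate and
take a limit of maps. We work with the component as it is, and find
the degree by exhibiting a point with exactly one preimage. No
embedded circle, case distinction or limit is needed.

In section 2 we prove the lower bound, and here the saving is larger.
The proof in \cite{Gu} perturbs the distance to a Morse function and
passes to the graph of components of its level sets. It then applies
Gromov's theorem \cite[Proposition (F$_1$)]{G2} that a contracting map
to the sphere factors, up to homotopy, through any surjection with
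small fibers. That theorem is proved in \cite[Lemma 5.2]{Gu} by
constructing a continuous selection from a family of convex hulls, one
skeleton at a time. We replace these steps by one formula, which moves
$M$ onto finitely many curves \emph{inside $M$}. No convex hulls are
taken in the target, and this is why $\pi/2$ improves to $\pi$.

In section 3 we record the resulting comparison between
hypersphericity and Uryson width.

Several ingredients have a history. The use of components of distance
spheres to estimate width goes back to Gromov
\cite[Appendix 1]{G1}. Our formula is Alexandrov's map to the nerve of
a cover, followed by the familiar realization of the edges of the
nerve as paths. Balitskiy and Berdnikov \cite[Section 3]{BB} adapted
Guth's argument to higher dimensions. They still perturb the distance
function and use Gromov's theorem. They find a degree modulo 2 by
noting that one side of a triangle is traversed once, and our count of
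preimages is close to that observation. For the round sphere itself,
the sharp constant $\pi$ is known from theorems of Borsuk--Ulam type
going back to Shchepin; see \cite[Section 6]{AKV}.

Both halves of our proof rest on the same two facts about continuous
maps $M\to S^2$ (see \cite[Section 2.2]{H}).

\begin{itemize}
\item[(a)] Two maps that are nowhere antipodal have the same degree,
because the straight-line homotopy between them can be normalized.
\item[(b)] A map that omits a point has degree $0$. If some point has
exactly one preimage, and the map is a local homeomorphism there, then
the degree is $\pm1$.
\end{itemize}

We write $d_X$ for the distance to a point or set $X$. We also recall
that every sequence of non-empty compact connected subsets of $M$ has
a subsequence converging in the Hausdorff metric, and that the limit
is connected. In particular the maximum defining $D$ is attained. It
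is positive because small distance spheres are circles.

\tableofcontents

\section{A Map of Degree 1}

In this section we write down a map realizing the upper bound.

\begin{theorem}\label{upper}
There is a map $F\colon M\to S^2$ of degree 1 with
$\Lip F\le 10\pi/(3D)$.
\end{theorem}

\begin{proof}
Rescale so that $D=4$. Take a component $C$ of a level set
$\{d_p=R\}$ containing points $q$ and $r$ at distance $4$. Then
$R\ge2$. Let $A$ and $B$ be minimal geodesics from $p$ to $q$ and from
$p$ to $r$, and put
\[
K=A\cup B\cup C,\qquad t=R-d_p,\qquad
w=(w_1,w_2)=(3d_q-6,\;4t-3).
\]
The map $w\colon M\to\mathbb{R}^2$ is $5$-Lipschitz. We have $d_q=t$
on $A$, $d_q\ge4-d_r=4-t$ on $B$, and $t=0$ on $C$. That is,
\[
-4w_1+3w_2=15\ \text{ on }A,\qquad
4w_1+3w_2\ge15\ \text{ on }B,\qquad
w_2=-3\ \text{ on }C.
\]
These relations have two consequences. First, $|w|\ge3$ on $K$.
Second, exactly one point $m\in K$ has $w_1<0$ and $w_2=0$. It is the
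interior point of $A$ where $t=3/4$, and it is not in $B\cup C$.

A small disk centered at $m$ is cut by $K$ into two halves, along $A$.
These halves lie in different components of $M\setminus K$. Otherwise
some loop $\alpha$ would cross $A$ transversally at $m$ and meet $K$
nowhere else. The connected set $B\cup C$ contains $p$ and $q$ and
misses $\alpha$, so there would be a path from $q$ to $p$ in the open
set $M\setminus\alpha$. This path and $A$ would form a loop crossing
$\alpha$ exactly once, which cannot happen on a sphere.

Let $\Omega$ be the component of $M\setminus K$ containing one of the
halves. Set $\sigma=1$ on $\Omega$ and $\sigma=-1$ elsewhere. With
$\theta=\frac{\pi}{6}\min(|w|,3)$, define two maps to
$\mathbb{R}^2\times\mathbb{R}$:
\[
F=\Bigl(\frac{\sin\theta}{|w|}\,w,\ \sigma\cos\theta\Bigr),
\qquad G=(w,\ \sigma d_K).
\]
Where $w=0$, the first formula means $F=(0,0,\sigma)$.

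For a fixed sign $\sigma$, the formula for $F$ applies $w$, retracts
radially onto the disk of radius $3$, scales by $\pi/6$, and applies
the exponential map at a pole of $S^2$. The retraction and the
exponential map are $1$-Lipschitz, so the composition is
$(5\pi/6)$-Lipschitz. The two signs give the same value on $K$, where
$\cos\theta=0$, and a minimal geodesic between points of opposite sign
meets $\partial\Omega\subset K$. Hence
$\Lip F\le5\pi/6=10\pi/(3D)$.

The map $G$ is continuous because $\partial\Omega\subset K$, and it
never vanishes because $w\ne0$ on $K$. Since
$\langle F,G\rangle=|w|\sin\theta+d_K\cos\theta\ge0$, fact (a) shows
that $F$ and $G/|G|$ have the same degree. The only point sent by
$G/|G|$ to $(-1,0,0)$ is $m$. Near $m$ the functions $d_p$ and $d_q$
are smooth, since $m$ is interior to a minimal geodesic from $p$ to
$q$, and $\sigma d_K$ is the smooth signed distance to $A$. At $m$ the
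gradients of $w_2$ and $\sigma d_K$ are non-zero, the first tangent to
$A$ and the second normal to it. So $G/|G|$ is a local diffeomorphism
at $m$, and $\deg F=\pm1$ by (b). If the degree is $-1$, compose $F$
with a reflection.
\end{proof}

\section{Maps of Non-Zero Degree}

In this section we prove the lower bound, for all non-zero degrees at
once.

\begin{theorem}\label{lower}
If $f\colon M\to S^2$ has $\Lip f<\pi/D$, then $f$ has degree $0$.
\end{theorem}

\begin{proof}
Choose $W>D$ with $W\Lip f<\pi$. There is an $\epsilon>0$ such that
every connected set on which $d_p$ varies by at most $3\epsilon$ has
diameter at most $W$. If not, the closures of counterexamples for
$\epsilon\to0$ would subconverge to a connected subset of a level set
of $d_p$ with diameter at least $W>D$.

The components of the open sets $\{|d_p-k\epsilon|<\epsilon\}$, for
$k\in\mathbb{Z}$, cover $M$. Take a finite subcover $V_1,\dots,V_n$.
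It has the following properties.
\begin{itemize}
\item[$(*)$] The $V_i$ are open and connected, no point lies in three
of them, and $\diam(V_i\cup V_j)\le W$ whenever $V_i$ meets $V_j$
(including when $i=j$).
\end{itemize}

Choose points $x_i\in V_i$ and a partition of unity $\phi_i$ with
$\phi_i$ supported in $V_i$. Whenever $i<j$ and $V_i$ meets $V_j$,
choose a smooth path $\gamma_{ij}\colon[0,1]\to V_i\cup V_j$ from
$x_i$ to $x_j$. Define $s\colon M\to M$ by
\[
s(x)=\begin{cases}
x_i&\text{if $x$ lies in $V_i$ only,}\\
\gamma_{ij}(\phi_j(x))&\text{if $x\in V_i\cap V_j$ with $i<j$.}
\end{cases}
\]
This map is continuous on each open set $V_i\cap V_j$. Near a point
that lies in $V_i$ only, we have $\phi_i=1$ and so $s=x_i$. Thus $s$
is continuous everywhere.

By $(*)$, the map $s$ moves each point by at most $W$. Hence $f(x)$
and $f(s(x))$ are less than $\pi$ apart, and $\deg f=\deg(f\circ s)$
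by (a). The image of $f\circ s$ lies in finitely many points and
Lipschitz curves, so it has area zero. By (b), the degree is $0$.
\end{proof}

Theorems \ref{upper} and \ref{lower} together prove Theorem
\ref{main}.

\section{Hypersphericity and Uryson Width}

In this section we sharpen the inequalities that close section 1 of
\cite{Gu}. The hypersphericity $\HS(M)$ is the supremum of $1/\Lip f$
over maps $f\colon M\to S^2$ of non-zero degree. Allowing only degree
1 gives $\HS_1(M)=1/L$. The Uryson width $\UW_1(M)$ is the infimum of
the numbers $W$ for which $M$ has a continuous map to a graph with all
fibers of diameter less than $W$.

\begin{corollary}
For every Riemannian 2-sphere $M$ and every $p\in M$,
\[
\tfrac{3}{10}D\;\le\;\pi\HS_1(M)\;\le\;\pi\HS(M)\;\le\;\UW_1(M)
\;\le\;D.
\]
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{upper}, and the second is
immediate. For the fourth, take the cover built in section 2 for any
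$W>D$. The map $(\phi_1,\dots,\phi_n)$ sends $M$ to the 1-skeleton of
a simplex, and each fiber lies in some $V_i$.

For the third, let $u$ map $M$ to a graph, with fibers of diameter
less than $W$. Since $M$ is compact, we may take the graph to be a
finite metric graph, and there is a $\delta>0$ such that
$\dist(u(x),u(y))<\delta$ implies $\dist(x,y)<W$. Subdivide the graph
into edges shorter than $\delta/3$. Finitely many components of
preimages of open stars of vertices then form a cover satisfying
$(*)$. The last two paragraphs of the proof of Theorem \ref{lower} use
only $(*)$, and they show that every $f$ with $W\Lip f<\pi$ has degree
$0$. Therefore $\pi\HS(M)\le W$.
\end{proof}

\end{document}
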